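\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\R}{{\mathbb R}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\pf}[1]{\medskip\noindent{\it Proof of #1:}\par\smallskip}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}\par\smallskip}
\newcommand{\fin}{\hfill$\square$\medskip}

\title{A short proof of energy quantization for biharmonic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the energy quantization theorem of Laurain and Rivi\`ere for approximate biharmonic maps in dimension $4$, extrinsic or intrinsic, with a $C^3$ target and an error term bounded in $L^p$ for any $p>1$. Kato's inequality for the tension field replaces gauge theory and conservation laws. One blow-up argument replaces the separate estimates of the angular and radial energies in the necks. We also control the error term in the Poho\v{z}aev identity when $p<\frac43$, where it is not bounded by the energy.
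\end{abstract}

\section*{Introduction}

Let $N$ be a closed $C^3$-submanifold of $\R^k$ and $B_1$ the unit ball of $\R^4$. We denote by $P(y)$ the orthogonal projection onto $T_yN$, extended to $\R^k$ as a compactly supported $C^2$ function, and by $B(y)(Y,Z)=D_YP(y)Z$ the second fundamental form. The critical points in $W^{2,2}(B_1,N)$ of the scaling invariant functionals
$$\frac12\int|\Delta u|^2\,dx\qquad\hbox{and}\qquad\frac12\int|P(u)\Delta u|^2\,dx$$
are the {\it extrinsic} and the {\it intrinsic biharmonic maps}. Both functionals have the form
\begin{equation}\label{lag}
\int\Big(\frac12|\Delta u|^2+Q(u,\nabla u)\Big)\,dx,
\end{equation}
where $Q(y,\xi)$ is a homogeneous polynomial of degree $4$ in $\xi$ whose coefficients are $C^1$ in $y$. Indeed, one takes $Q=0$ in the first case and $Q=-\frac12|B(y)(\xi,\xi)|^2$ in the second. We fix any such $Q$, and we call biharmonic the critical points of (\ref{lag}).

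\begin{defi}
Let $\Omega\subset\R^4$ be open and $f\in L^p(\Omega,\R^k)$. A map $u\in W^{2,2}_{loc}(\Omega,N)$ is an $f$-approximate biharmonic map if, for all $\psi\in C_c^\infty(\Omega,\R^k)$ and $\phi=P(u)\psi$,
\begin{equation}\label{weak}
\int\Delta u\cdot\Delta\phi+Q_y(u,\nabla u)\cdot\phi+Q_{\xi}(u,\nabla u)\cdot\nabla\phi=\int f\cdot\psi.
\end{equation}
\end{defi}

For the two choices of $Q$ above, the left-hand side is the Euler--Lagrange operator denoted by $T_e$, respectively $T_i$, in \cite{LR}. We measure maps by their energy and by the associated seminorm,
$$\E(u,\Omega)=\int_\Omega|\nabla^2u|^2+|\nabla u|^4,\qquad [u]_\Omega=\|\nabla^2u\|_{L^2(\Omega)}+\|\nabla u\|_{L^4(\Omega)}.$$

\begin{thm}\label{main}
Let $p>1$ and let $u_n\in W^{2,2}(B_1,N)$ be $f_n$-approximate biharmonic maps with
$$\E(u_n,B_1)+\int_{B_1}|f_n|^p\le M.$$
Then, along a subsequence, there are $f\in L^p(B_1,\R^k)$, an $f$-approximate biharmonic map $u_\infty\in W^{2,2}(B_1,N)$ and, for $1\le i\le l$,
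\begin{enumerate}[i)]
\item biharmonic maps $\omega^i:\R^4\to N$ of finite energy,
\item points $a_n^i\to a^i_\infty\in B_1$,
\item positive numbers $\lambda_n^i\to0$,
\end{enumerate}
such that $u_n\to u_\infty$ in $W^{2,q}_{loc}(B_1\setminus\{a^1_\infty,\dots,a^l_\infty\})$ for all $q<\frac{2p}{2-p}$ (all $q<\infty$ if $p\ge2$), and
\begin{equation}\label{quant}
\Big[u_n-u_\infty-\sum_{i=1}^l\omega_n^i\Big]_K\to0,\qquad\hbox{where }\ \omega_n^i(x)=\omega^i\Big(\frac{x-a_n^i}{\lambda_n^i}\Big),
\end{equation}
for every compact set $K\subset B_1$. In the extrinsic and intrinsic cases, if $N$ is $C^{j+4,\eta}$ and $f_n$ is bounded in $C^{j,\eta}$, with $0<\eta<1$, then $u_n\to u_\infty$ in $C^{j+4,\nu}_{loc}$ away from the $a^i_\infty$, for all $\nu<\eta$.
\end{thm}

This is the main theorem of Laurain and Rivi\`ere \cite{LR}, where the compactness of $N$ is implicit. We have changed one hypothesis, in the last sentence. There \cite{LR} asks only that $N$ be $C^{j+3}$, and in that form the assertion is false. To see this, let $c$ parametrize by arc length a closed curve $N$ which is $C^{j+3}$ but is not $C^{j+4}$ near $c(0)$. The maps $u_n(x)=c(x_1+\frac1n)$ are harmonic, hence intrinsic biharmonic, and their limit is not $C^{j+4}$ near any point of $\{x_1=0\}$.

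The proof in \cite{LR} rests on the conservation laws of Lamm and Rivi\`ere \cite{LaRi}. It bounds the angular derivatives in $L^{2,1}$ on the necks and recovers the radial ones from a Poho\v{z}aev identity. Hornung and Moser \cite{HM}, for a related intrinsic functional, and Wang and Zheng \cite{WZ2}, for extrinsic maps and $p>\frac43$, compare $u$ with radial biharmonic functions instead. Liu and Yin \cite{LY} treat $f=0$ with a three circle lemma and a differential inequality. Sphere targets are treated in \cite{WZ1,BL}. The $\eps$-regularity for general targets is obtained from a Coulomb gauge or from conservation laws, see \cite{Wa,LaRi,WZ2,GXZ}.

Small values of $p$ need an additional argument. The Poho\v{z}aev identity contains the term $\int f\cdot(x\cdot\nabla u)$, which the energy controls only if $p\ge\frac43$. The identity is derived for $f=0$ in \cite{LR}, and the range $1<p\le\frac43$ is left open in \cite{WZ2}. We know of no earlier estimate of this term for general targets and $p$ close to $1$.

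Our proof has three ingredients.
\begin{enumerate}
\item {\it The length of the tension field $\tau=P(u)\Delta u$ is a subsolution of a scalar equation.} The one difficult term of the system, which is quadratic in $\nabla^2u$, disappears from this inequality, and $\eps$-regularity follows from the contraction principle. For smooth intrinsic maps the inequality is a familiar consequence of Jiang's equation \cite{Ji} and Kato's inequality \cite{Ka}. The point is that it holds for weak solutions. Gaining integrability by solving one equation in two spaces is in the spirit of \cite{BK}, and the use of $L^{2,\infty}$ for biharmonic maps goes back to \cite{Wa}.
\item {\it If the energy does not decay along a neck, a blow-up converges to $b\log|x|$, and the Poho\v{z}aev identity forces $b=0$.} Blowing up at the maximum of a weighted norm is a classical device, see for instance \cite{Si}. Its closest relative in neck analysis is the three circle method \cite{QT,LY,LQ}.
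\item {\it The error in the Poho\v{z}aev identity is bounded by a power of $\|f\|_p$.} This is immediate for $p\ge\frac43$. For smaller $p$ we use an induction on the energy in which the power decreases at each step. We take this scheme from the work of Wang, Wei and Zhang \cite{WWZ} on harmonic maps. Their Coulomb frames and Laurent series are replaced here by the first two ingredients.
\end{enumerate}
No gauge, Hodge decomposition, Morrey estimate or expansion in spherical harmonics is needed, and no result on biharmonic maps is quoted. We use only linear elliptic theory, the Sobolev and Hardy--Littlewood--Sobolev inequalities, and once the embedding $W^{1,2}\subset L^{4,2}$.

Section \ref{s1} derives the scalar inequality and section \ref{s2} the $\eps$-regularity. Section \ref{s3} gives the decay on annuli. Theorem \ref{main} is proved in section \ref{s4}, and the proof of the Poho\v{z}aev estimate is deferred to section \ref{s5}.

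\section{The equation for the tension field}\label{s1}

Constants $C$ depend only on $N$, $Q$, $p$, and on the energy bound $M$ when there is one. Repeated indices are summed. We write $P$ for $P(u)$ and set
$$U=|\nabla^2u|+|\nabla u|^2,\qquad \tau=P\Delta u,\qquad \sigma=\Delta u-\tau.$$
Differentiating $P\partial_iu=\partial_iu$ gives $\sigma=B(u)(\nabla u,\nabla u)$. Therefore
$$|\nabla P|\le C|\nabla u|,\quad|\nabla^2P|\le CU,\quad|\sigma|\le C|\nabla u|^2,\quad|\nabla\sigma|\le C|\nabla u|\,U.$$

\begin{prop}\label{pk}
An $f$-approximate biharmonic map satisfies, in the sense of distributions,
\begin{equation}\label{crude}
\Delta^2u=\dv G+H+f\qquad\hbox{with}\quad|G|\le CU^{3/2},\quad|H|\le CU^2,
\end{equation}
and
\begin{equation}\label{kato}
-\Delta|\tau|\le|f|+C|\nabla u|^2U.
\end{equation}
\end{prop}

\pf{proposition \ref{pk}}
Expanding $\Delta(P\psi)$ in (\ref{weak}), we get
$$\Delta\tau-2\partial_i(\partial_iP\,\Delta u)+\Delta P\,\Delta u+P(Q_y-\dv Q_\xi)=f.$$
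The terms in $Q$, as well as $\partial_i(\partial_iP\,\sigma)$ and $\Delta P\,\sigma$, are functions bounded by $C|\nabla u|^2U$. Hence
\begin{equation}\label{tau}
\Delta\tau-2\partial_i(\partial_iP\,\tau)+\Delta P\,\tau=f+O(|\nabla u|^2U).
\end{equation}
Since $\Delta^2u=\Delta\tau+\dv\nabla\sigma$, this gives (\ref{crude}).

The matrices $\Gamma_i=\partial_iP\,P-P\,\partial_iP$ are antisymmetric and belong to $W^{1,2}_{loc}$. From $P^2=P$ we get $P\,\partial_iP\,P=0$ and $P\,\Delta P\,P=O(|\nabla u|^2)$. So $\Gamma_i\tau=\partial_iP\,\tau$ and $(\partial_i\Gamma_i)\tau=\Delta P\,\tau+O(|\nabla u|^2U)$. With $D_i=\partial_i-\Gamma_i$, equation (\ref{tau}) becomes
$$D_iD_i\tau:=\Delta\tau-2\partial_i(\Gamma_i\tau)+(\partial_i\Gamma_i)\tau+\Gamma_i\Gamma_i\tau=g,\qquad|g|\le|f|+C|\nabla u|^2U.$$
Let $\tau_h=\varrho_h*\tau$ be a mollification. The commutator
$$\partial_i(\Gamma_i\tau_h)-\varrho_h*\partial_i(\Gamma_i\tau)=(\partial_i\Gamma_i)\tau_h+\int\big(\Gamma_i(x)-\Gamma_i(y)\big)\,\partial_i\varrho_h(x-y)\,\tau(y)\,dy$$
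is locally bounded in $L^1$ by $C\|\nabla\Gamma\|_2\|\tau\|_2$, and it tends to $0$ when $\tau$ is smooth. By density it tends to $0$ in $L^1_{loc}$ for every $\tau\in L^2$ (this is Friedrichs' lemma, as in \cite{DL}). Thus $D_iD_i\tau_h\to g$ in $L^1_{loc}$.

Let $F=(|\tau_h|^2+h^2)^{1/2}$. By antisymmetry,
$$F\,\partial_iF=\tau_h\cdot D_i\tau_h,\qquad F\Delta F+|\nabla F|^2=|D\tau_h|^2+\tau_h\cdot D_iD_i\tau_h.$$
The first identity gives $|\nabla F|\le|D\tau_h|$, and then the second gives $-\Delta F\le|D_iD_i\tau_h|$. Letting $h\to0$ proves (\ref{kato}).\fin

\section{$\eps$-regularity}\label{s2}

Except in the last step of section \ref{s4}, we may decrease $p$. So we assume $1<p\le\frac65$ and set
$$\bar p=\frac{2p}{2-p}\in(2,3],\qquad s=\frac{4p}{4-p}\in\Big(\frac43,2\Big),\qquad\beta=4-\frac4p\in\Big(0,\frac23\Big].$$
On a ball, $W^{3,s}$ embeds into $W^{2,\bar p}$, and compactly into $W^{2,2}$ and $C^0$. The rescaling $u\mapsto u(a+r\,\cdot)$ preserves $\E$ and $[\,\cdot\,]$. It replaces $f$ by $r^4f(a+r\,\cdot)$, and so multiplies $\|f\|_p$ by $r^\beta$.

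\begin{thm}\label{ereg}
There is $\eps_0>0$ with the following property. Let $u$ be an $f$-approximate biharmonic map on $B_1$ with $\E(u,B_1)\le\eps_0$ and $\|f\|_p\le\delta\le1$. Then $u=v+w$ on $B_{1/2}$, with
$$\|\nabla v\|_{W^{2,2}(B_{1/2})}\le C([u]_{B_1}+\delta),\qquad\|w\|_{W^{3,s}(B_{1/2})}\le C\delta.$$
In particular $\|\nabla u\|_{W^{2,s}(B_{1/2})}\le C([u]_{B_1}+\delta)$.
\end{thm}

\pf{theorem \ref{ereg}}
We write $[u]=[u]_{B_1}$. For $g$ defined on $B_1$ and extended by zero, let $\Delta^{-1}g$ be its Newtonian potential, and let
$$I_jg=|x|^{j-4}*g,\qquad U[g]=|\nabla^2\Delta^{-1}g|+|\nabla u|\,|\nabla\Delta^{-1}g|.$$

\step{Step 1: An integral inequality}
Take a cut-off function $\varphi\in C_c^\infty(B_1)$ equal to $1$ on $B_{3/4}$. Let $\bar u$ be the mean of $u$ on $B_1$, and set $z=\varphi(u-\bar u)$ and $h_0=|\nabla u|+|u-\bar u|$. Then $z=\Delta^{-1}\Delta z$ and $\|h_0\|_4\le C[u]$. Since $u$ is bounded,
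$$\varphi U\le U[\Delta z]+Ch_0,\qquad|\Delta z|\le\varphi|\tau|+C|\nabla u|\,|\nabla z|+Ch_0.$$
By (\ref{kato}),
$$-\Delta(\varphi|\tau|)\le\varphi\big(|f|+C|\nabla u|^2U\big)-2\dv(|\tau|\nabla\varphi)+|\tau|\Delta\varphi.$$
We convolve this with the positive fundamental solution of $-\Delta$, and obtain on $B_1$
\begin{equation}\label{int}
|\Delta z|\le T(\Delta z)+h_1+h_2,
\end{equation}
where
\begin{gather*}
Tg=C\Big(I_2\big(|\nabla u|^2U[g]\big)+|\nabla u|\,|\nabla\Delta^{-1}g|\Big),\\
h_1=C\big(h_0+I_1|\tau|+I_2(|\nabla u|^2h_0)\big),\qquad h_2=CI_2|f|.
\end{gather*}
The Hardy--Littlewood--Sobolev inequality gives $\|h_1\|_4\le C[u]$ and $\|h_2\|_{\bar p}\le C\delta$.

\step{Step 2: $T$ is a contraction}
Let $Z$ be any of the Banach lattices $L^3\subset L^{\bar p}\subset L^{2,\infty}$ on $B_1$. We claim that
\begin{gather}
\|\nabla^2\Delta^{-1}g\|_Z\le C\|g\|_Z,\qquad\big\|\,|\nabla u|\,\nabla\Delta^{-1}g\big\|_Z\le C[u]\,\|g\|_Z,\label{z1}\\
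\|I_2(|\nabla u|^2g)\|_Z\le C[u]^2\|g\|_Z.\label{z2}
\end{gather}
The bounds (\ref{z1}) hold in $L^r$ for $1<r<4$, by the Calder\'on--Zygmund, Sobolev and H\"older inequalities. They extend to $L^{2,\infty}$ by interpolation. In $L^r$ with $2<r<\infty$, (\ref{z2}) follows from the H\"older and Hardy--Littlewood--Sobolev inequalities. In $L^{2,\infty}$ it holds because $I_2$ maps $L^1$ to $L^{2,\infty}$ and because, by the embedding $W^{1,2}(B_1)\subset L^{4,2}(B_1)$ of \cite{Pe},
$$\int_{B_1}|\nabla u|^2|g|\le C\|\nabla u\|_{L^{4,2}}^2\|g\|_{L^{2,\infty}}\le C[u]^2\|g\|_{L^{2,\infty}}.$$
Hence, if $\eps_0$ is small, $\|Tg\|_Z\le\frac12\|g\|_Z$ in all three spaces. Moreover $|Tg-Tg'|\le T(g-g')$.

By (\ref{int}), $\Delta z$ is a fixed point of $g\mapsto b\,(Tg+h_1+h_2)$ for some measurable $b:B_1\to\R^k$ with $|b|\le1$. This map is a contraction of $L^{\bar p}$ and of $L^{2,\infty}$. Its two fixed points coincide, so $\Delta z\in L^{\bar p}$.

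Let $g_1\in L^3$ be the fixed point of $g\mapsto b\,(Tg+h_1)$, and let $g_2=\Delta z-g_1\in L^{\bar p}$. Then $|g_1|\le Tg_1+h_1$ and $|g_2|\le Tg_2+h_2$, so that $\|g_1\|_3\le C[u]$ and $\|g_2\|_{\bar p}\le C\delta$. Setting $U_j=U[g_j]$, we get from (\ref{z1})
$$U\le U_1+U_2\ \hbox{ on }B_{3/4},\qquad\|U_1\|_3\le C[u],\qquad\|U_2\|_{\bar p}\le C\delta.$$

\step{Step 3: The splitting}
On $B_{3/4}$, write $G=G_1+G_2$ and $H=H_1+H_2$ in (\ref{crude}), where $G_1$ and $H_1$ are the restrictions to $\{U_1\ge U_2\}$. Then $|G_j|\le CU_j^{3/2}$ and $|H_j|\le CU_j^2$. Since $\frac23\bar p\ge s$ and $\frac12\bar p\ge p$,
$$\|G_1\|_2+\|H_1\|_{3/2}\le C[u],\qquad\|G_2\|_s+\|H_2\|_p\le C\delta.$$
Extend $G_2$, $H_2$ and $f$ by zero, and let $w$ be the convolution of $\dv G_2+H_2+f$ with the fundamental solution of $\Delta^2$. Then $\|w\|_{W^{3,s}(B_1)}\le C\delta$. The function $v=u-w$ solves $\Delta^2v=\dv G_1+H_1$ in $B_{3/4}$. As $L^{3/2}\subset W^{-1,2}$, the interior estimate for $\Delta^2$ gives the bound on $v$.\fin

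\section{Decay in annular regions}\label{s3}

For a vector field $X\in C_c^\infty(\Omega,\R^4)$, the inner variation of (\ref{lag}) is
\begin{multline*}
S(u,X)=\int\Delta u\cdot\big(2\partial_iX^j\,\partial_{ij}u+\Delta X^j\,\partial_ju\big)+\partial_iX^j\,Q_{\xi_i}(u,\nabla u)\cdot\partial_ju\\
-\Big(\frac12|\Delta u|^2+Q(u,\nabla u)\Big)\dv X.
\end{multline*}
It is unchanged when $u$ and $X$ are replaced by $u(a+r\,\cdot)$ and $r^{-1}X(a+r\,\cdot)$. We fix a radial $\chi\in C_c^\infty(B_2)$ equal to $1$ on $B_1$, and we set
$$\chi_r(x)=\chi(x/r),\qquad A_r=B_{2r}\setminus B_r,\qquad\Pi(u,r)=S(u,\chi_r\,x).$$
By Euler's identity for $Q$, the integrand of $S$ vanishes where $X=x$. So $\Pi(u,r)$ is an integral over $A_r$. The Poho\v{z}aev identity is the statement that $\Pi=0$ when $f=0$.

\begin{thm}\label{neck}
There is $\eps_1\in(0,\eps_0]$ with the following property. Let $0<d\le\frac12$, $L\ge0$ and $0\le\theta\le\frac34$. Let $u$ be an $f$-approximate biharmonic map on $B_1$ such that $\E(u,B_1\setminus B_d)\le\eps_1$ and
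$$r^\beta\|f\|_p+|\Pi(u,r)|^{1/2}\le Lr^\theta\qquad\hbox{for }d\le r\le\tfrac12.$$
Then, with $C$ independent of $d$, $L$ and $\theta$,
$$[u]_{A_r}\le C\,W(r)\quad\hbox{for }d\le r\le\tfrac12,\qquad\hbox{where }\ W(r)=r^{3/4}+(d/r)^{3/4}+Lr^\theta.$$
\end{thm}

\pf{theorem \ref{neck}}
Suppose not. Then there are $u_n$, $f_n$, $d_n$, $W_n$ as in the statement, with $\E(u_n,B_1\setminus B_{d_n})\to0$, such that the maximum of $[u_n]_{A_r}/W_n(r)$ on $[d_n,\frac12]$ tends to infinity. Let it be attained at $r_n$, and let $\kappa_n=[u_n]_{A_{r_n}}$. Then $\kappa_n\to0$ and $W_n(r_n)=o(\kappa_n)$. In particular $r_n\to0$ and $d_n/r_n\to0$.

The maps $\tilde u_n=u_n(r_n\,\cdot)$ have error terms $\tilde f_n$ with
$$\|\tilde f_n\|_p=o(\kappa_n),\qquad\hbox{and}\qquad\Pi(\tilde u_n,1)=o(\kappa_n^2).$$
Since $W_n(rr_n)\le\max(r,\frac1r)^{3/4}W_n(r_n)$, the choice of $r_n$ gives, for each $r>0$ and large $n$,
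$$[\tilde u_n]_{A_r}\le\kappa_n\max\big(r,\tfrac1r\big)^{3/4}.$$
Let $c_n$ be the mean of $\tilde u_n$ on $A_1$. By theorem \ref{ereg}, $(\tilde u_n-c_n)/\kappa_n$ is bounded in $W^{3,s}_{loc}(\R^4\setminus\{0\})$. A subsequence converges in $W^{2,2}_{loc}$ to a function $v$ with $[v]_{A_1}=1$ and $[v]_{A_r}\le\max(r,\frac1r)^{3/4}$. The terms $G$ and $H$ of (\ref{crude}) are $O(\kappa_n^{3/2})$ in $L^1_{loc}$, so $\Delta^2v=0$ away from the origin. Interior estimates bound $|x||\nabla v|$ by $C\max(|x|,|x|^{-1})^{3/4}$, and after integration
$$|v(x)|\le C\max\big(|x|,|x|^{-1}\big)^{3/4}.$$
Thus $v$ is a tempered distribution on $\R^4$, and $\Delta^2v$ is supported at the origin. It follows that $v$ is a polynomial plus a finite combination of $\log|x|$ and its derivatives. Every term other than the constant and the logarithm is homogeneous of nonzero integer degree, and is excluded by the growth bound. Hence $v=c+b\log|x|$ with $b,c\in\R^k$.

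The terms containing $Q$ in $\Pi(\tilde u_n,1)$ are $O(\kappa_n^4)$, and the others are quadratic. We divide by $\kappa_n^2$ and pass to the limit. Inserting $v$ in the quadratic terms, we find
$$0=|b|^2\int_{A_1}\Big(\frac{2\chi''}{|x|^2}+\frac{4\chi'}{|x|^3}\Big)\,dx=2\pi^2|b|^2\int_1^2(2r\chi''+4\chi')\,dr=-4\pi^2|b|^2.$$
So $v$ is constant, which contradicts $[v]_{A_1}=1$.\fin

The hypothesis on $\Pi$ is provided by the following estimate, proved in section \ref{s5}.

\begin{prop}\label{poho}
For every $M$ there are $\gamma\in(0,1]$ and $C$ with the following property. If $u$ is an $f$-approximate biharmonic map on $B_1$ with $\E(u,B_1)\le M$ and $\|f\|_p\le\delta\le1$, then
$$|S(u,X)|\le C\delta^\gamma\|X\|_{C^2}\qquad\hbox{for all }X\in C_c^\infty(B_{1/2},\R^4).$$
\end{prop}

\begin{cor}\label{decay}
For every $M$ there are $\theta>0$ and $C$ with the following property. If $u$ is an $f$-approximate biharmonic map on $B_1$ with $\E(u,B_1)\le M$, $\|f\|_p\le1$ and $\E(u,B_1\setminus B_d)\le\eps_1$, then
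$$[u]_{B_r\setminus B_{Rd}}\le C\big(r^\theta+R^{-\theta}\big)\qquad\hbox{whenever }\ d\le Rd\le r\le\tfrac12.$$
\end{cor}

\pf{corollary \ref{decay}}
For $r\le\frac14$, proposition \ref{poho} applied to $u(4r\,\cdot)$ gives $|\Pi(u,r)|\le Cr^{\beta\gamma}$. For $\frac14\le r\le\frac12$ this bound is trivial. We apply theorem \ref{neck} with $\theta=\beta\gamma/2$ and sum over dyadic annuli.\fin

\section{Proof of theorem \ref{main}}\label{s4}

To allow an induction, we consider sequences on an open set $\Omega$ which is either $B_1$ or $\R^4$. In the second case $u_n$ is defined on domains that exhaust $\R^4$. The energies and the norms $\|f_n\|_p$ are always bounded. We pass to subsequences freely.

\step{Step 1: The concentration set}
We may assume that $u_n\rightharpoonup u_\infty$ in $W^{2,2}_{loc}$, that $f_n\rightharpoonup f$ in $L^p_{loc}$, and that the energy densities converge weakly to a finite measure $\mu$. The set $\Sigma=\{x\in\Omega:\mu(\{x\})\ge\eps_1\}$ is finite. Theorem \ref{ereg} applies on a small ball around any other point. So $u_n$ is bounded in $W^{3,s}_{loc}(\Omega\setminus\Sigma)$, and converges in $W^{2,2}_{loc}$ and locally uniformly on $\Omega\setminus\Sigma$. On this set, therefore, $\mu$ is the energy measure of $u_\infty$, and $u_\infty$ satisfies (\ref{weak}).

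For $x\in\Sigma$ and the test function $\chi_r(\cdot-x)\psi$, both sides of (\ref{weak}) for $u_\infty$ tend to $0$ with $r$. Indeed, the corresponding $\phi$ is bounded in $W^{2,2}\cap L^\infty$ and supported in $B_{2r}(x)$. Hence $u_\infty$ is $f$-approximate biharmonic on all of $\Omega$.

We now prove (\ref{quant}) for compact sets $K\subset\Omega$, with $\{a^1_\infty,\dots,a^l_\infty\}=\Sigma$. The proof is by induction on an integer $J$ such that all atoms of $\mu$ have mass at most $J\eps_1/2$. If $J=1$, then $\Sigma$ is empty and there is nothing left to prove.

\step{Step 2: Blow-up at a point of $\Sigma$}
Let $x\in\Sigma$ and $m=\mu(\{x\})$. Choose $r_0$ so small that $\overline B_{2r_0}(x)$ lies in $\Omega$ and meets $\Sigma$ only at $x$, that $\E(u_\infty,B_{2r_0}(x))<\eps_1/2$, and that $r_0^\beta\|f_n\|_p\le1$. As in \cite{Pa,WWZ}, let $B_{d_n}(a_n)$ be a ball of smallest radius among those with center in $\overline B_{r_0}(x)$ on which $u_n$ has energy $m-\eps_1/2$. Then $d_n\to0$. Also $a_n\to x$, because $\mu$ has no other atom in $\overline B_{r_0}(x)$. For large $n$ we have
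\begin{equation}\label{small}
\E\big(u_n,B_{r_0}(a_n)\setminus B_{d_n}(a_n)\big)\le\eps_1.
\end{equation}

The error terms of $\tilde u_n=u_n(a_n+d_n\,\cdot)$ tend to $0$ in $L^p$. So the weak limit $\omega^0$ of $\tilde u_n$ is a biharmonic map on $\R^4$ of finite energy, by step 1. Since $d_n$ is minimal, any fixed unit ball has energy at most $m-\eps_1/2$ for $\tilde u_n$ when $n$ is large. The induction hypothesis thus applies to $\tilde u_n$, and gives bubbles $\omega^1,\dots,\omega^{l'}$.

We return to the original variable, giving $\omega^0$ the center $a_n$ and the scale $d_n$. All the centers tend to $x$ and all the scales to $0$. Let $\zeta_n=u_n-u_\infty-\sum_{i=0}^{l'}\omega_n^i$. The energy of $u_\infty$ on a shrinking ball tends to $0$, so
\begin{equation}\label{inner}
[\zeta_n]_{B_{Rd_n}(a_n)}\to0\qquad\hbox{for every }R.
\end{equation}

\step{Step 3: The neck}
Let $r\le r_0/2$, and let $R$ be so large that $B_R$ contains the concentration points of $\tilde u_n$. On the annulus $B_r(a_n)\setminus B_{Rd_n}(a_n)$ we estimate each term of $\zeta_n$ separately. For $u_n$ we use (\ref{small}) and corollary \ref{decay}. The seminorms of $\omega_n^1,\dots,\omega_n^{l'}$ on this annulus tend to $0$. With (\ref{inner}), this gives
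$$\limsup_{n\to\infty}\,[\zeta_n]_{B_r(a_n)}\le C\big((r/r_0)^\theta+R^{-\theta}\big)+[u_\infty]_{B_{2r}(x)}+[\omega^0]_{\R^4\setminus B_R}.$$
The right-hand side tends to $0$ as $R\to\infty$ and $r\to0$. On compact subsets of $\Omega\setminus\Sigma$, the seminorm of $u_n-u_\infty$ tends to $0$. So does that of each bubble, away from its own concentration point. Collecting the bubbles over all $x\in\Sigma$, we obtain (\ref{quant}).

\step{Step 4: Convergence away from $\Sigma$}
Here $p$ is the original exponent, and all bounds are local in $B_1\setminus\Sigma$. By step 1, the functions $U$ associated with $u_n$ are bounded in $L^m$ for some $m>2$. By (\ref{crude}) and linear theory, they are then bounded in $L^{m'}$ for every finite $m'$ with
$$\frac1{m'}\ge\max\Big(\frac3{2m}-\frac14,\ \frac1p-\frac12\Big).$$
Since $\frac12-(\frac3{2m}-\frac14)=\frac32(\frac12-\frac1m)$, finitely many repetitions reach any finite $m$ with $\frac1m\ge\frac1p-\frac12$. Interpolation with the convergence in $W^{2,2}$ gives the convergence in $W^{2,q}$.

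Under the last assumptions of the theorem, (\ref{crude}) then bounds $u_n$ in $W^{3,m}$ for all $m<\infty$. The equation says that $\Delta^2u_n-f_n$ is a polynomial in the first three derivatives of $u_n$, whose coefficients are $C^{j,\eta}$ functions of $u_n$. So $u_n$ is bounded in every $W^{4,m}$, and then in $C^{j+4,\eta}$ by Schauder estimates. The Arzel\`a--Ascoli theorem concludes the proof.\fin

\section{The Poho\v{z}aev estimate}\label{s5}

This section proves proposition \ref{poho}, using only theorems \ref{ereg} and \ref{neck}. If $f\in L^{4/3}$, then $u\in W^{3,2}_{loc}$ and one can take $\psi=X\cdot\nabla u$ in (\ref{weak}). This gives $S(u,X)=\int f\cdot(X\cdot\nabla u)$, and H\"older's inequality is enough. For smaller $p$ we test the equation with the regular part of $u$ instead.

\begin{lemma}\label{base}
Proposition \ref{poho} holds for $M=\eps_0$, with $\gamma=1$.
\end{lemma}

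\pf{lemma \ref{base}}
Let $\|X\|_{C^2}\le1$, and let $u=v+w$ as in theorem \ref{ereg}. We write $\simeq$ for equality up to $C\delta$. On $B_{1/2}$, we know that $U$ is bounded in $L^{\bar p}$, and that $\nabla v$ is bounded in $W^{2,2}$, hence in $W^{1,4}$ and in every $L^m$ with $m<\infty$. Also $\|w\|_{W^{2,2}}+\|\nabla w\|_4\le C\delta$.

Set $\psi=X\cdot\nabla v$ and $\phi=P\psi$. Since $\bar p>2$, multiplication by $P$ is bounded on $W^{2,2}$, and both sides of (\ref{weak}) are continuous in $\psi\in W^{2,2}_0(B_{1/2})$. So (\ref{weak}) holds for our $\psi$, its right-hand side is $\simeq0$, and $\phi$ is bounded in $W^{2,2}$. From $P\nabla u=\nabla u$ we get
$$\phi-\psi=(\mathrm{Id}-P)(X\cdot\nabla w),\qquad\phi-X\cdot\nabla u=-P(X\cdot\nabla w).$$
Hence $\|\nabla(\phi-\psi)\|_2+\|\phi-X\cdot\nabla u\|_4\le C\delta$. It follows that
$$\int\Delta u\cdot\Delta\phi\simeq\int\Delta v\cdot\Delta\phi=-\int\nabla\Delta v\cdot\nabla\phi\simeq-\int\nabla\Delta v\cdot\nabla\psi=\int\Delta v\cdot\Delta\psi,$$
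and that
\begin{align*}
\int Q_y(u,\nabla u)\cdot\phi+Q_\xi(u,\nabla u)\cdot\nabla\phi&\simeq\int Q_y(u,\nabla v)\cdot\phi+Q_\xi(u,\nabla v)\cdot\nabla\phi\\
&\simeq\int Q_y(u,\nabla v)\cdot(X\cdot\nabla u)+Q_\xi(u,\nabla v)\cdot\nabla\psi.
\end{align*}
In the first line the error is at most $C\int(V^3|\phi|+V^2|\nabla\phi|)|\nabla w|$, where $V=|\nabla u|+|\nabla v|$ is bounded in $L^{2\bar p}$ and $2\bar p>4$. In the second it is at most $C\int|\nabla v|^4|\nabla w|+|\nabla v|^3|\nabla(\phi-\psi)|$. Both are $\simeq0$ by H\"older's inequality.

Adding the two relations and expanding the derivatives of $\psi$, we obtain
\begin{multline*}
0\simeq\int X\cdot\nabla\Big(\frac12|\Delta v|^2+Q(u,\nabla v)\Big)+\Delta v\cdot\big(2\partial_iX^j\,\partial_{ij}v+\Delta X^j\,\partial_jv\big)\\
+\partial_iX^j\,Q_{\xi_i}(u,\nabla v)\cdot\partial_jv.
\end{multline*}
After an integration by parts in the first term, this is $S(u,X)$ with the derivatives of $u$ replaced by those of $v$. It is therefore $\simeq S(u,X)$.\fin

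\pf{proposition \ref{poho}}
By lemma \ref{base}, it suffices to show that if the proposition holds for some $M\ge\eps_1$ with exponent $\gamma$, then it holds for $M+\eps_1$ with exponent $\gamma/8$. Let $M<\E(u,B_1)\le M+\eps_1$ and $\|X\|_{C^2}\le1$. We may take $\delta>0$. We set $t=\delta^{\gamma/4}$, and we must prove that $|S(u,X)|\le Ct^{1/2}$. Since $|S(u,X)|\le C$, we may assume $t\le\frac1{16}$.

\step{Step 1: A weighted estimate}
Let $B_d(a)$, with $a\in\overline B_1$, be a ball of smallest radius such that $\E(u,B_d(a)\cap B_1)=M$. Then $0<d\le1$ and $\E(u,B_1\setminus B_d(a))\le\eps_1$. Put $\rho(x)=d+|x-a|$. For $x\in\overline B_{3/4}$, the ball $B_{\rho(x)/16}(x)$ lies in $B_1$, and either its radius is at most $d$ or it is disjoint from $B_d(a)$. In both cases its energy is at most $M$.

Take a Whitney partition of unity $(\varphi_j)$ on $\overline B_{3/4}$. That is, $\varphi_j\in C_c^\infty(B_{\rho_j/32}(x_j))$ with $x_j\in\overline B_{3/4}$ and $\rho_j=\rho(x_j)$, we have $|\nabla^i\varphi_j|\le C\rho_j^{-i}$ for $i\le2$, and each dyadic interval contains at most $C$ of the $\rho_j$. For $Y\in C_c^\infty(B_{3/4},\R^4)$, set
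$$\|Y\|_*=\sup\big(\rho^{-1}|Y|+|\nabla Y|+\rho|\nabla^2Y|\big).$$
The induction hypothesis, rescaled to each ball $B_{\rho_j/16}(x_j)$, gives
\begin{equation}\label{weight}
|S(u,Y)|\le\sum_j|S(u,\varphi_jY)|\le C\sum_j(\rho_j^\beta\delta)^\gamma\|Y\|_*\le Ct^4\|Y\|_*.
\end{equation}
If $\rho\ge t^2$ on $B_{1/2}$, then $\|X\|_*\le Ct^{-2}$ and we are done. Otherwise $d<t^2$ and $B_{1/8}(a)\subset B_{3/4}$.

\step{Step 2: The concentrated case}
For $d\le r\le\frac1{16}$, the field $Y(x)=\chi_r(x-a)\,(x-a)$ satisfies $\|Y\|_*\le C$. So (\ref{weight}) gives $|\Pi(u(a+\cdot),r)|\le Ct^4$. Moreover $\delta\le t^2$. We can thus apply theorem \ref{neck} on $B_{1/8}(a)$, with $\theta=0$ and $L=Ct^2$, and we get
$$[u]_{a+A_t}\le C\big(t^{3/4}+(d/t)^{3/4}+t^2\big)\le Ct^{3/4}.$$
Now write $X=Y_1+Y_2$ with $Y_1=\chi_t(\cdot-a)\,X(a)$. The integrand of $S$ involves only derivatives of the vector field, and those of $Y_1$ vanish outside $a+A_t$. Hence
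$$|S(u,Y_1)|\le Ct^{-1}\big([u]_{a+A_t}^2+[u]_{a+A_t}^4\big)\le Ct^{1/2}.$$
Finally $Y_2(a)=0$ and $|\nabla Y_2|+\rho|\nabla^2Y_2|\le C/t$. So $\|Y_2\|_*\le C/t$, and (\ref{weight}) gives $|S(u,Y_2)|\le Ct^3$. Therefore $|S(u,X)|\le Ct^{1/2}=C\delta^{\gamma/8}$.\fin

\end{document}
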